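\documentclass[twoside,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\begin{center}
\textbf{\large COMPETITIVE EXCLUSION IN THE SPATIAL LOTKA--VOLTERRA MODEL}%
\footnote{\textit{Subject classification}: 60K35.
\textit{Key words}: Neuhauser--Pacala model, nonlinear voter model,
distinguished ancestor, sharp threshold.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In 1999, Neuhauser and Pacala conjectured that in their spatial Lotka--Volterra
model with strong interspecific competition the stronger competitor wins,
however small its advantage. Apart from the nearest neighbor model on the line,
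the known results require either a large advantage or parameters close to those
of the voter model. We prove that the stronger competitor wins when the two
species start from a product measure with equal densities, and even when it
starts as a slight minority. This holds for all the parameters of the
conjecture, in every dimension and for every finite range dispersal kernel. We
also prove that the weaker competitor never survives from a finite set. The
case where the stronger competitor is initially very rare, which is also part
of the conjecture, remains open.
\end{abstract}

\section{Introduction}

The spatial Lotka--Volterra model of Neuhauser and Pacala (1999) describes two
plant species, 0 and 1, that share the lattice. Its state at time $t$ is a
function $\eta_t:\Z^d\to\{0,1\}$. Fix a probability $p$ on $\Z^d$ with $p(0)=0$
whose support $\V$ is finite and generates $\Z^d$, and let
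$p_*=\min_{z\in\V}p(z)$. The frequency of species $i$ around $x$ is
\[ f_i=f_i(x,\eta)=\sum_{z\in\V}p(z)\,\ind\{\eta(x+z)=i\}. \]
Given two competition parameters $\alpha_0,\alpha_1\ge0$, the rules are these.
\begin{enumerate}
\item A plant of species $i$ dies at rate $f_i+\alpha_if_{1-i}$.
\item It is at once replaced by the offspring of a neighbor chosen according
to $p$.
\end{enumerate}
Thus a site flips
\[ 0\to1\ \text{ at rate }\ f_1+(\alpha_0-1)f_1^2,\qquad
   1\to0\ \text{ at rate }\ f_0+(\alpha_1-1)f_0^2 . \]
Species 1 is the stronger competitor when $\alpha_0>\alpha_1$. We write $\nu_u$
for the product measure in which the 1's have density $u$.

For $\alpha_0=\alpha_1=1$ this is the voter model. When both parameters exceed
1, the mean-field equation is bistable. Durrett and Levin (1994) argued that
spatial models of this kind should have a single winner. Conjecture 2 of
Neuhauser and Pacala (1999) makes this precise. In the formulation of Cox,
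Durrett and Perkins (2013), it says that if
\begin{equation}\label{region}
\alpha_0>\max(\alpha_1,1),
\end{equation}
then the 1's \emph{take over}: from any configuration with infinitely many 1's,
each site is almost surely in state 1 at all large times.

The known results are for symmetric kernels. Neuhauser and Pacala treated the
nearest neighbor model on $\Z$. They also treated parameters far from the
diagonal, namely $\alpha_1-1<p_*(\alpha_0-1)$, where the number of 1's is a
submartingale. Cox and Perkins (2007, 2008) proved that the 1's can survive from
a finite set for parameters near $(1,1)$ in $d\ge2$. Cox, Durrett and Perkins
(2013) proved takeover in $d\ge3$ when
\[ \alpha_1-1<(1-\theta)(\alpha_0-1)\qquad\text{and}\qquad
   0<\alpha_0-1<r_0(\theta), \]
where $\theta\in(0,1)$ and $r_0(\theta)$ is small. Except for the nearest
neighbor model on $\Z$, none of these results covers parameters arbitrarily
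close to a point $(\alpha,\alpha)$ with $\alpha>1$. There, as far as we know,
the outcome was unknown even starting from $\nu_{1/2}$. Symmetry and
monotonicity show only that the density of 1's stays at least $1/2$. Our main
result determines this outcome in the whole region \eqref{region}.

\begin{theor}\label{main}
Let $d\ge1$ and $\alpha_0>\max(\alpha_1,1)$. There is $u_*<1/2$ such that the
following hold for the process started from $\nu_u$ with $u\ge u_*$.
\begin{enumerate}
\item[a.] On $\Z^d$, $P(\eta_t(x)=1)\to1$ as $t\to\infty$, for every $x$.
\item[b.] On the torus $\T_n=(\Z/n\Z)^d$, the probability that the 1's
eventually occupy every site tends to 1 as $n\to\infty$.
\end{enumerate}
\end{theor}

Exchanging the species gives the complete phase diagram from an even start when
$\max(\alpha_0,\alpha_1)>1$. The density of 1's tends to 1 if
$\alpha_0>\alpha_1$, stays equal to $1/2$ if $\alpha_0=\alpha_1$, and tends to
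0 if $\alpha_0<\alpha_1$.

The quadratic form of the rates is not important. Let
$\psi:[0,1]\to[0,\infty)$ satisfy $\psi(0)=0$, and suppose that $\psi(f)/f$ is
positive and nondecreasing on $(0,1]$. This expresses positive frequency
dependence. Put $\gamma=\psi(p_*)/p_*$. Consider translation invariant, finite
range flip rates $c(x,\eta)$ such that, for some $b\ge0$,
\begin{equation}\label{rates}
c(x,\eta)\ge\psi(f_1)+bf_1\ \text{ if }\eta(x)=0,\qquad
c(x,\eta)\le\psi(f_0)-bf_0\ \text{ if }\eta(x)=1.
\end{equation}

\begin{theor}\label{general}
There is $c_0=c_0(p,\psi)>0$ such that, if \eqref{rates} holds with
$0<b\le\gamma/2$, then both conclusions of Theorem \ref{main} hold with
$u_*=1/2-c_0b$.
\end{theor}

To deduce Theorem \ref{main}, pick $\alpha$ with
$\max(\alpha_1,1)<\alpha<\alpha_0$ and let $\psi(f)=f+(\alpha-1)f^2$. Since
$f_i^2\ge p_*f_i$, condition \eqref{rates} holds for all small $b>0$. The choice
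$\psi(f)=f^q$ with $q\ge1$ covers biased versions of the $q$-voter model studied
by Agarwal, Simper and Durrett (2021).

Our last result says that the weaker competitor cannot invade. It includes the
diagonal, where it shows that neither species can.

\begin{theor}\label{finite}
Suppose that $\alpha_0\ge\max(\alpha_1,1)$ or, more generally, that
\eqref{rates} holds with $b=0$. If the 0's are initially contained in a finite
box $\Lambda\subset\Z^d$, then their expected number is at most $|\Lambda|$ at
all times, and they almost surely die out in finite time.
\end{theor}

These theorems do not prove Conjecture 2 in full. Theorem \ref{main} covers all
of its parameters, but it assumes a product initial law with density at least
$u_*$, and on $\Z^d$ it gives convergence in probability rather than almost
sure convergence. Our proofs never use that $p$ is symmetric. For asymmetric
kernels, Theorem \ref{general} covers systems resembling the rule of Toom
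(1980), for which we expect a lower bound on the density to be necessary. Going
further should therefore require an argument based on the symmetry of $p$.

Our argument shares its theme with the analysis of a succession model by Lanchier (2003), which
builds on Neuhauser (1992). There the type of a site is traced back to a
distinguished ancestor, and the asymmetry is carried by marks of the graphical
representation that can help only one species. The ancestry is then shown to
spread so far that these marks decide the outcome. Two ingredients of that
argument are missing here: the marks alone do not order the ancestors, and
there is no embedded random walk. We recover a distinguished ancestor by
ranking the initial sites at random, as in the median process of Damron and Sen
(2020) and Amir, Baldasso and Beilin (2023). A counting argument then shows
that this ancestor is spread out. To conclude that many favorable marks are
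decisive, we use the method of Kahn, Kalai and Linial (1988) and Friedgut
(1998), with an inequality of Keevash, Lifshitz, Long and Minzer (2024). Sharp
thresholds were applied to majority dynamics on finite graphs by Mossel, Neeman
and Tamuz (2014).

Sect.~\ref{construction} contains the graphical representation and the study of
the distinguished ancestor. Theorem \ref{general} is proved for $u>1/2$ in
Sect.~\ref{above}, and extended below $1/2$ in Sect.~\ref{below}. Theorem
\ref{finite} is proved in Sect.~\ref{last}.

\section{Construction and properties of the distinguished ancestor}
\label{construction}

We first reduce the problem to a one-parameter family of attractive processes.
Fix $0\le b\le\gamma/2$. For $\beta\in[0,b]$, the \emph{reference process} flips
\[ 0\to1\ \text{ at rate }\ \psi(f_1)+\beta f_1,\qquad
   1\to0\ \text{ at rate }\ \psi(f_0)-\beta f_0 . \]
Both functions $\psi(f)\pm\beta f$ are nondecreasing on the set of possible
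frequencies. By the basic coupling (Liggett (1985), Theorem III.1.5), any
process satisfying \eqref{rates} dominates the reference process with $\beta=b$
and the same initial state. So it suffices to prove the theorems for the
reference process, which we now denote by $\eta_t$. We consider it on $\Z^d$,
or on $\T_n$ with $n$ so large that the points of $\V_0=\V\cup\{0\}$ are
distinct modulo $n$.

Let $p_*=a_1<\dots<a_\ell=1$ be the possible positive frequencies, and put
\[ w_1=\gamma-\beta,\qquad
   w_j=\frac{\psi(a_j)}{a_j}-\frac{\psi(a_{j-1})}{a_{j-1}}\quad(2\le j\le\ell). \]
Following Harris (1972), we attach to each site $x$ independent Poisson
processes of \emph{marks}, indexed by $z\in\V$ and $1\le j\le\ell$.
\begin{enumerate}
\item \emph{Neutral marks} of type $(z,j)$ arrive at rate $w_jp(z)$. The site
$x$ adopts the species of $x+z$, provided that this species has frequency at
least $a_j$ around $x$. For $j=1$ the condition always holds.
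\item \emph{Favorable marks} of type $z$ arrive at rate $2\beta p(z)$. The state
of $x$ becomes $\max(\eta(x),\eta(x+z))$.
\end{enumerate}
Types with rate zero are discarded. Let $f(x,\eta)$ be the frequency around $x$
of the species other than $\eta(x)$. Neutral marks flip $x$ at rate
$f\sum_{j:a_j\le f}w_j=\psi(f)-\beta f$, so the marks produce the reference
process. With $r=2\psi(1)$, the total rate of marks at a site is at most $r$,
and the flip rate at $x$ is at most $rf(x,\eta)$.

Every mark acts by a nondecreasing map that fixes the two constant
configurations. For a neutral mark, the new state of $x$ is
\[ \max(\eta(x),\ind\{f_1\ge a_j\})\ \text{ if }\eta(x+z)=1,\qquad
   \min(\eta(x),\ind\{f_0<a_j\})\ \text{ if }\eta(x+z)=0. \]
Both expressions are nondecreasing in $\eta$, and the first is at least the
second. Neutral marks also commute with the exchange of species
$\eta\mapsto1-\eta$. This gives a bound that holds for each realization of the
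marks.

\begin{lemma}\label{balance}
Apply a fixed finite sequence of marks to a configuration with law $\nu_u$,
where $u\ge1/2$. Then any given site ends in state 1 with probability at least
$1/2$.
\end{lemma}

\begin{proof}
Deleting the favorable marks and lowering $u$ to $1/2$ can only decrease this
probability. It then equals $1/2$, because the remaining maps commute with the
exchange of species, which preserves $\nu_{1/2}$.
\end{proof}

Next, a perturbation of bounded mean size cannot last.

\begin{lemma}\label{kill}
For each $m\ge1$ there are $\kappa_m>0$ and $n_m$, depending only on $m$, $p$
and $\psi$, with the following property. Run two copies of the process with the
same marks, on $\Z^d$ or on $\T_n$ with $n\ge n_m$, from initial states
independent of the marks. Let $D_s$ be the set where they differ at time $s$.
If $\E|D_s|\le K$ for all $s$, then
\[ P(D_t\ne\varnothing)\le\frac Km+\frac1{\kappa_m\,t}\qquad\text{for all }t>0. \]
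\end{lemma}

\begin{proof}
Fix $e\in\V$ and choose $n_m$ so that $e$ has order greater than $m$ in $\T_n$
for $n\ge n_m$. Suppose that $0<|D_s|\le m$. We can list the sites of $D_s$ so
that $x+e$ precedes $x$ whenever both belong to $D_s$. Consider the event that,
during $(s,s+1]$, the only marks at sites of $D_s-\V_0$ are one neutral mark of
type $(e,1)$ at each site of $D_s$, arriving in the listed order. Since
$w_1\ge\gamma/2$, its conditional probability is at least some $\kappa_m>0$. On
this event no new disagreement appears, and each site of $D_s$ in turn copies a
site where the two processes agree. Hence $D_{s+1}=\varnothing$.

Once empty, $D_s$ remains empty. Summing over integer times gives
$\kappa_m\sum_{i\ge0}P(0<|D_i|\le m)\le1$. For each integer $i\in[0,t]$ we also
have
\[ P(D_t\ne\varnothing)\le P(|D_i|>m)+P(0<|D_i|\le m). \]
The first term is at most $K/m$. Averaging over $i$ proves the lemma.
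\end{proof}

From now until the end of Sect.~\ref{below} we work on $\T_n$. No constant will
depend on $n$ or $t$. Give the sites independent uniform ranks $U(y)\in(0,1)$.
Let $\eta^u_t$ be the process started from $\eta^u_0(y)=\ind\{U(y)\le u\}$, with
the same marks for all $u\in[0,1]$. As $u$ increases, $\eta_t^u(x)$ passes from
0 to 1, and it can change only at one of the ranks. So there is a unique site
$A_t(x)$ such that
\[ \eta_t^u(x)=\eta_0^u(A_t(x))\qquad\text{for all }u. \]
We call it the \emph{distinguished ancestor} of $(x,t)$.

Let $E_y$ be the event that the two processes obtained by setting the initial
state of $y$ to 0 and to 1 still differ somewhere at time $t$. Denote by
$q(u,\beta)$ its probability under $\nu_u$, which does not depend on $y$.

\begin{lemma}\label{spread}
We have
\[ \int_0^1q(u,\beta)\,du=P(A_t(x)=y\text{ for some }x), \]
and this tends to 0 as $\min(t,n)\to\infty$, uniformly in $\beta\in[0,b]$.
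\end{lemma}

\begin{proof}
The family $D_s(y)=\{x:A_s(x)=y\}$ is the set where the processes started from
$\ind\{U\le U(y)\}$ and $\ind\{U<U(y)\}$ differ at time $s$. Given $U(y)=u$,
these initial states differ only at $y$ and have law $\nu_u$ elsewhere. This
proves the identity. The families partition the torus, so $\E|D_s(y)|=1$ by
translation invariance. Now apply Lemma \ref{kill}.
\end{proof}

Finally, let $F=\eta_t(0)$ for the process started from $\nu_u$, and put
$\rho(u,\beta)=\E F$. Call $(x,s)$ \emph{pivotal} if changing the state of $x$
at time $s$, with the later marks unchanged, changes $F$. Let $B_y$ be the event
that $(y,0)$ is pivotal. Note that $B_y\subset E_y$. We have
\begin{equation}\label{russo}
\partial_u\rho=\sum_yP(B_y),\qquad
\partial_\beta\rho=\int_0^t\sum_x
\E\big[f(x,\eta_s)\,\ind\{(x,s)\text{ is pivotal}\}\big]\,ds .
\end{equation}
The first identity is Russo's formula. For the second, the generator $L$ is a
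finite matrix, so
$\partial_\beta e^{tL}=\int_0^te^{sL}(\partial_\beta L)e^{(t-s)L}ds$. Moreover,
\[ (\partial_\beta L)H(\eta)=\sum_xf(x,\eta)\,\big(H(\eta^{x,1})-H(\eta^{x,0})\big), \]
where $\eta^{x,i}$ is $\eta$ with the state of $x$ set to $i$. For
$H(\eta)=\E[F\mid\eta_s=\eta]$, monotonicity shows that the last difference is
the conditional probability that $(x,s)$ is pivotal. In particular, $\rho$ is
nondecreasing in both variables.

\section{Proof of Theorem \ref{general} for $u>1/2$}\label{above}

Suppose that $b>0$ and $t\ge1$. For most values of $(u,\beta)$ the two
derivatives in \eqref{russo} are bounded, so few marks are decisive. We will
show that few decisive marks cannot select an ancestor that is spread out.
Hence, given the marks, $F$ hardly depends on the initial state, and Lemma
\ref{balance} leaves only the value 1.

The first step is to check that $E_y$ stays unlikely when a few marks are
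imposed.

\begin{lemma}\label{insert}
For each $k\ge1$ there is a nondecreasing function $\delta_k$, depending only on
$k,p,\psi,b$, with $\delta_k(q)\to0$ as $q\to0$, for which the following holds.
Let $u\in[1/4,3/4]$ and $\beta\in[b/4,b]$. Prescribe the initial states of at
most $k$ sites, and insert at most $k$ additional marks with prescribed sites,
types and times in $[0,t]$ (in a prescribed order if times coincide). Then the
probability of $E_y$ is at most $\delta_k(q(u,\beta))$.
\end{lemma}

\begin{proof}
Prescribing the initial states multiplies probabilities by at most $4^k$, so it
remains to treat the marks. Let them be at sites $x_1,\dots,x_j$ and times
$t_1\le\dots\le t_j$, with $j\le k$. For $0<h\le1/k$, the intervals
\[ I_i=(1-kh/t)\,t_i+\big((i-1)h,\,ih\big),\qquad 1\le i\le j, \]
are disjoint, in increasing order, and contained in $[0,t]$. Every point of
$I_i$ is within $kh$ of $t_i$. Move the $i$-th inserted mark to an independent
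uniform time in $I_i$.

Marks at $x$ and $x'$ commute unless $x'-x\in\V_0\cup(-\V_0)$. The move
therefore leaves the map from time 0 to time $t$ unchanged unless, for some $i$,
a Poisson mark occurs at a site of $x_i\pm\V_0$ within time $kh$ of $t_i$. This
has probability at most $Ck^2h$.

After the move, the law of the set of all marks has density
$\prod_iN_i/(r_ih)$ with respect to the original Poisson law. Here $r_i$ is the
rate of the type of the $i$-th inserted mark, and $N_i$ is the number of marks
of that type at $x_i$ during $I_i$. The rates are bounded below for
$\beta\in[b/4,b]$, so this density has second moment
$\prod_i(1+1/(r_ih))\le(C/h)^k$. By the Cauchy--Schwarz inequality we may take
\[ \delta_k(q)=4^k\inf_{0<h\le1/k}\big(Ck^2h+(C/h)^{k/2}\sqrt q\,\big). \qedhere \]
\end{proof}

The next lemma is a form of the global hypercontractive inequality of Keevash,
Lifshitz, Long and Minzer (2024). We include a proof, which follows their
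replacement argument. Let $(X_i)$ be a finite family of independent Bernoulli
variables with variances $\sigma_i^2>0$. Put $\chi_i=(X_i-\E X_i)/\sigma_i$,
$\chi_S=\prod_{i\in S}\chi_i$ and $\sigma_S=\prod_{i\in S}\sigma_i$. Every
function $H$ of these variables has an orthonormal expansion
$H=\sum_S\hat H(S)\chi_S$. We write
\[ H^{\le k}=\sum_{|S|\le k}\hat H(S)\chi_S,\qquad
   \Delta_SH=\sum_{T\supset S}\hat H(T)\chi_{T\setminus S}. \]
Then $\sigma_S^{-1}\Delta_SH$ is the alternating sum of the $2^{|S|}$ functions
obtained from $H$ by fixing the variables in $S$.

\begin{lemma}\label{hyper}
Suppose that an event $B$ has conditional probability at most $\delta$ whenever
the values of at most $k$ variables are prescribed. Then
$\|(\ind_B)^{\le k}\|_2^2\le11^k\,\delta^{1/3}\,P(B)$.
\end{lemma}

\begin{proof}
We have $|\E\chi_i^3|\le\sigma_i^{-1}$ and $\E\chi_i^4\le\sigma_i^{-2}$. Let
$\varepsilon_i$ be independent uniform signs. For real $v$ and $w$, the bound
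$4\sigma_i^{-1}|vw^3|\le2v^2w^2+2\sigma_i^{-2}w^4$ gives
\[ \E(v+\chi_iw)^4\le v^4+8v^2w^2+3\sigma_i^{-2}w^4
   \le\E(v+2\varepsilon_iw)^4+3\sigma_i^{-2}w^4 . \]
Regard $g=(\ind_B)^{\le k}$ as a multilinear polynomial in the $\chi_i$, and
apply this inequality to one variable after another. We obtain
\[ \|g\|_4^4\le\sum_{|S|\le k}3^{|S|}\sigma_S^{-2}\;
   \E\big[(\Delta_Sg)(2\varepsilon)^4\big]. \]
The inequality of Bonami (1970) states that $\E Q^4\le9^j(\E Q^2)^2$ for a
polynomial $Q$ of degree at most $j$ in independent uniform signs. So the last
expectation is at most $144^{k-|S|}\|\Delta_Sg\|_2^4$. Furthermore,
\[ \sigma_S^{-2}\|\Delta_Sg\|_2^2\le\sigma_S^{-2}\|\Delta_S\ind_B\|_2^2\le4^k\delta
   \quad(|S|\le k),\qquad \sum_S\|\Delta_Sg\|_2^2\le2^k\|g\|_2^2 . \]
Hence $\|g\|_4^4\le1152^k\delta\|g\|_2^2$. H\"older's inequality gives
$\|g\|_2^2=\E[g\ind_B]\le P(B)^{3/4}\|g\|_4$. Combining the two bounds yields
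$\|g\|_2^6\le1152^k\delta P(B)^3$, and $1152<11^3$.
\end{proof}

These lemmas lead to the main estimate.

\begin{propo}\label{key}
For $u\in[1/2,3/4]$, $\beta\in[b/4,b]$ and $k\ge1$,
\[ \frac{1-\rho}2\ \le\ \frac{\partial_u\rho+r\,\partial_\beta\rho}{k}
   \ +\ 11^k\,\delta_k(q(u,\beta))^{1/3}\,\partial_u\rho . \]
\end{propo}

\begin{proof}
Keep $n$ and $t$ fixed and divide $[0,t]$ into $N$ equal intervals. For each
interval, site and type, take the Bernoulli variable indicating that such a
mark occurs. Together with the initial states, indexed by $y\in\T_n$, these
variables form a finite independent family $(X_i)$. Apply the indicated marks
interval by interval, in a fixed order within each interval, and let $F_N$ be
the final state of the origin. Let $B_i^N$ be the event that changing $X_i$
changes $F_N$.

Let $Z$ be the conditional mean of $F_N$ given the mark variables. By Lemma
\ref{balance}, $Z\ge1/2$. Therefore
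\[ \frac{1-\E F_N}2\ \le\ \E[Z(1-Z)]
   \ =\sum_{S\cap\T_n\ne\varnothing}\hat F_N(S)^2 . \]
We split the sum according to whether $|S|>k$. We have
$\sum_S|S|\hat F_N(S)^2=\sum_i\sigma_i^2P(B_i^N)$. By monotonicity we also have
$\Delta_{\{y\}}F_N=\sigma_y\ind_{B_y^N}$ for $y\in\T_n$. It follows that
\begin{equation}\label{split}
\frac{1-\E F_N}2\ \le\ \frac1k\sum_i\sigma_i^2P(B_i^N)
\ +\sum_{y\in\T_n}\big\|(\ind_{B_y^N})^{\le k}\big\|_2^2 .
\end{equation}

Now let $N\to\infty$. Given any $k$ of the intervals, with probability $1-o(1)$
they contain no Poisson mark and no other interval contains two. The error is
uniform in the choice of the $k$ intervals. On this event the discrete and
continuous constructions agree, also after marks are inserted in the chosen
intervals. We draw three consequences.

First, $\E F_N\to\rho$ and $\sum_yP(B_y^N)\to\partial_u\rho$.

Second, a mark variable $X_i$ whose type has rate $r_i$ satisfies
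$\sigma_i^2\le r_it/N$. Up to a uniform error $o(1)$, $P(B_i^N)$ is the
probability that inserting this mark at a given time $s$ of its interval changes
$F$. That happens exactly when the mark flips its site $x$ and $(x,s)$ is
pivotal. The total rate of the marks that flip $x$ is at most $rf(x,\eta_s)$.
By \eqref{russo}, the mark variables thus contribute at most
$r\,\partial_\beta\rho+o(1)$ to $\sum_i\sigma_i^2P(B_i^N)$.

Third, by Lemma \ref{insert} and the inclusion $B_y\subset E_y$, the event
$B_y^N$ satisfies the hypothesis of Lemma \ref{hyper} with
$\delta=\delta_k(q(u,\beta))+o(1)$.

Substituting these three facts in \eqref{split} proves the proposition.
\end{proof}

Fix $\epsilon\in(0,1/4]$ and let $\bar q=\sup_\beta\int_0^1q(u,\beta)\,du$. The
nonnegative functions $\partial_u\rho$, $\partial_\beta\rho$ and $q$ have
averages at most $1/\epsilon$, $4/b$ and $\bar q/\epsilon$ over the rectangle
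$[1/2,1/2+\epsilon]\times[b/4,b/2]$. By Markov's inequality, some point of the
rectangle satisfies
\[ \partial_u\rho\le4/\epsilon,\qquad\partial_\beta\rho\le16/b,\qquad
   q\le4\bar q/\epsilon . \]
Apply Proposition \ref{key} at this point. Since $\rho$ is nondecreasing,
\[ 1-\rho\Big(\frac12+\epsilon,\frac b2\Big)\ \le\
   \frac2k\Big(\frac4\epsilon+\frac{16r}b\Big)
   +\frac8\epsilon\,11^k\,\delta_k\Big(\frac{4\bar q}\epsilon\Big)^{1/3}. \]
By Lemma \ref{spread}, the last term tends to 0 as $\min(t,n)\to\infty$. Since
$k$ is arbitrary,
\begin{equation}\label{half}
\lim_{\min(t,n)\to\infty}\rho(1/2+\epsilon,\,b/2)=1
\qquad\text{for every }\epsilon\in(0,1/4].
\end{equation}
In particular, $\rho(u,b)\to1$ for every $u>1/2$.

It remains to observe that both conclusions of the theorem hold for any $u$ such
that $\rho(u,b)\to1$ as $\min(t,n)\to\infty$. For fixed $t$, the interaction
having finite range, $\rho(u,b)$ converges as $n\to\infty$ to the corresponding
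probability on $\Z^d$. This gives part a. For fixed $n$, the set $\V$ generates
the finite group $\T_n$, so neutral marks with $j=1$ can spread the state of
one site to the whole torus. The process is therefore absorbed in a constant
configuration, and $\lim_{t\to\infty}\rho(u,b)$ is the probability that it is
absorbed in the all 1 configuration. This gives part b, and proves Theorem
\ref{general} for $u>1/2$.

\section{Proof of Theorem \ref{general} for $u\le1/2$}\label{below}

Only half of the bias was used in \eqref{half}. We now trade the other half for
a loss of initial density, by comparing the two derivatives of $\rho$ in the
manner of Aizenman and Grimmett (1991). Throughout this section,
$u\in[1/4,3/4]$, $\beta\in[0,b]$ and $t\ge1$.

Let $\tau\in(0,1)$, to be chosen below. A mark is \emph{early} if it occurs in
$[0,\tau]$. A mark at $x$ \emph{touches} the sites of $x+\V_0$. Let $B_y^*$ be
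the event that $B_y$ occurs and no early mark touches $y$.

\begin{lemma}\label{quiet}
$\partial_\beta\rho\ge(\tau/4)\sum_yP(B_y^*)$.
\end{lemma}

\begin{proof}
The event $B_y^*$ does not depend on $\eta_0(y)$. On this event, for
$s\le\tau$, we have $\eta_s(y)=\eta_0(y)$, and the other coordinates of
$\eta_s$ do not depend on $\eta_0(y)$. So $(y,s)$ is pivotal. The average of
$f(y,\eta_s)$ over $\eta_0(y)$ is
$(1-u)f_1(y,\eta_s)+uf_0(y,\eta_s)\ge1/4$. The claim follows from
\eqref{russo}.
\end{proof}

\begin{lemma}\label{surgery}
There are $\tau\in(0,1)$ and $C_1<\infty$, depending only on $p$ and $\psi$,
such that $\sum_xP(B_x)\le C_1\sum_yP(B_y^*)$.
\end{lemma}

\begin{proof}
Join two sites when some early mark touches both, and let $\mathcal C(x)$ be the
cluster of $x$. Given $S\subset\T_n$, call an early mark \emph{internal} if it
touches only sites of $S$. Let $H_S$ be the event that the internal marks
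connect $S$. Let $\mathcal F_S$ be the $\sigma$-field generated by the initial
states outside $S$ and by all the marks that are not internal. The event $H_S$
is independent of $\mathcal F_S$.

If no early mark touches both $S$ and its complement, then $\mathcal F_S$
determines $\eta_\tau$ outside $S$, and so it determines $F$ as a function of
the restriction of $\eta_\tau$ to $S$. Let $W_S\in\mathcal F_S$ be the event
that there is no such mark and that this function on $\{0,1\}^S$ is not
constant. For $x\in S$,
\[ P(B_x,\ \mathcal C(x)=S)\le P(H_S\cap W_S)=P(H_S)\,P(W_S). \]
On $W_S$ we can choose, measurably with respect to $\mathcal F_S$, a
configuration $\zeta\in\{0,1\}^S$ and a site $y\in S$ such that changing
$\zeta(y)$ changes the value of the function. Given $\mathcal F_S$, with
probability at least $(4e^r)^{-|S|}$ the initial state on $S$ is $\zeta$ and
there is no internal mark. In that case $B_y^*$ occurs. Hence
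$P(W_S)\le(4e^r)^{|S|}\sum_{y\in S}P(B_y^*)$. Summing over $S$ and $x\in S$
gives
\[ \sum_xP(B_x)\ \le\ \sum_yP(B_y^*)\sum_{S\ni y}|S|\,(4e^r)^{|S|}\,P(H_S). \]

If $P(H_S)>0$, then $S$ is connected by steps in $\V_0-\V_0$. At most $M^j$ such
sets of size $j$ contain $y$, where $M$ depends only on $\V$. Connecting $j$
sites requires at least $(j-1)/|\V|$ marks. The number $J$ of internal marks is
Poisson with mean at most $r\tau j$, so $\E\,\tau^{-J}\le e^{rj}$. By Markov's
inequality, $P(H_S)\le e^{rj}\tau^{(j-1)/|\V|}$. The inner sum is therefore at
most
\[ C_1=\sum_{j\ge1}j\,(4Me^{2r})^j\,\tau^{(j-1)/|\V|}, \]
which is finite for small $\tau$.
\end{proof}

By \eqref{russo} and the last two lemmas,
$\partial_u\rho\le C_2\,\partial_\beta\rho$ with $C_2=4C_1/\tau$. Put
\[ c_0=\min\Big(\frac1{4C_2},\frac1{2\gamma}\Big)\qquad\text{and}\qquad
   \epsilon=c_0b\le\frac14 . \]
Along the segment from $(1/2+\epsilon,b/2)$ to $(1/2-\epsilon,b)$, the
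derivative of $\rho$ is
$(b/2)\,\partial_\beta\rho-2\epsilon\,\partial_u\rho\ge0$. Consequently, for all
$u\ge1/2-c_0b$,
\[ \rho(u,b)\ \ge\ \rho(1/2-\epsilon,\,b)\ \ge\ \rho(1/2+\epsilon,\,b/2). \]
The right-hand side tends to 1 by \eqref{half}. The last paragraph of
Sect.~\ref{above} now gives both conclusions. This finishes the proof of
Theorem \ref{general}, and hence of Theorem \ref{main}.

\section{Proof of Theorem \ref{finite}}\label{last}

This proof uses the symmetry of the neutral marks directly. If
$\alpha_0\ge\max(\alpha_1,1)$, then \eqref{rates} holds with $b=0$ and
$\psi(f)=f+(\alpha_0-1)f^2$. So it is enough to treat the reference process on
$\Z^d$ with $\beta=0$, in which all marks are neutral.

Let $\zeta_t^A$ be the set of 0's at time $t$ when the initial set of 0's is
$A$, with the same marks for all $A$. This set is nondecreasing in $A$. Since
neutral marks commute with the exchange of species, $\zeta_t^{A^c}$ is the
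complement of $\zeta_t^A$. Hence disjoint initial sets remain disjoint at all
times.

Consider the random set $R=\{z\in\Z^d:0\in\zeta_t^{\Lambda+z}\}$. By what we
have just seen, the boxes $\Lambda+z$ with $z\in R$ intersect pairwise. If
$\Lambda$ has $L_i$ sites in direction $i$, the $i$-th coordinates of two points
of $R$ therefore differ by at most $L_i-1$. Thus
$|R|\le L_1\cdots L_d=|\Lambda|$. This count is the analogue for boxes of the
circle argument of Katona (1972). By translation invariance,
\[ \E|\zeta_t^\Lambda|=\sum_{z}P\big(-z\in\zeta_t^\Lambda\big)
   =\sum_zP\big(0\in\zeta_t^{\Lambda+z}\big)=\E|R|\le|\Lambda| . \]

Finally, $\zeta_t^\Lambda$ is the set where the process differs from the one
started with all 1's. Lemma \ref{kill} with $K=|\Lambda|$ shows that
$P(\zeta_t^\Lambda\ne\varnothing)\to0$. The empty set is absorbing, so the 0's
almost surely die out in finite time. By monotonicity, both conclusions extend
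to every initial set contained in $\Lambda$. Theorem \ref{finite} is proved.

\end{document}
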